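# Sharp Corruption Rates for Robust Community Detection Near the Kesten–Stigum Threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the $k$-community stochastic block model with edge probabilities $a/n>b/n$ when an adversary rewires an $\varepsilon$-fraction of the nodes and makes unlimited monotone changes elsewhere. Let $C=(\sqrt a-\sqrt b)^2$. For equal-sized communities and $\varepsilon\le c/k$, we give a polynomial-time algorithm with error
$$(1+o(1))\,\varepsilon+e^{-(1-o(1))C/k}$$
whenever the Kesten–Stigum ratio and $C/(k\log k)$ diverge, however slowly. Both the exponent and the coefficient of $\varepsilon$ are optimal, and the algorithm also handles unequal sizes. Earlier algorithms paid $O(k\varepsilon)$ or $\mathrm{poly}(k)\,\varepsilon$ and required at least $C\gtrsim k^2\log k$.

We also determine how many *uncorrupted* nodes the adversary can cause to be misclassified. For two communities with $a/b$ fixed, the minimax fraction is $\Theta(\varepsilon/\sqrt C)$ unless $\varepsilon$ is very small. Finally, for node corruptions alone, we attain the minimax exponent as soon as $C\ge Kk^2$ for a universal constant $K$. This settles an open problem of Ding, Hua, Lindberg, Steurer and Storozhenko.

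## 1 Introduction

In the stochastic block model (SBM) [HLL83], $n$ nodes are divided into $k$ hidden communities. Two nodes are joined with probability $a/n$ if they share a community and with probability $b/n$ otherwise. Suppose for now that the communities have equal sizes.

Two quantities govern how well the communities can be recovered. The first is the *Kesten–Stigum ratio*
$$\Lambda^2=\frac{(a-b)^2}{k(a+(k-1)b)}.$$
Unless $k$ is very large, efficient algorithms are conjectured to do no better than guessing when $\Lambda<1$ [DKMZ11]. The second is $C=(\sqrt a-\sqrt b)^2$. Zhang and Zhou [ZZ16] proved that the minimax fraction of misclassified nodes is $e^{-(1\pm o(1))C/k}$ when $C/(k\log k)\to\infty$. If $a=O(b)$, the two quantities are related by $\Lambda^2\asymp C/k^2$.

Liu and Moitra [LM22] showed that the minimax exponent survives a strong adversary. This adversary rewires $\varepsilon n$ nodes and also makes any number of monotone changes in the sense of Feige and Kilian [FK01]. Their algorithm incurs an additional error of $O(k\varepsilon)$ and needs $C$ to exceed a large power of $k$.

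For equal sizes and without monotone changes, Ding, Hua, Lindberg, Steurer and Storozhenko [DHLSS25] lowered the requirement to $C\ge Kk^2\log k$, with additional error $\mathrm{poly}(k)\,\varepsilon$. They asked whether $C\ge Kk^2$ is enough.

### 1.1 Our Results

We address two questions. *What exactly does a corrupted node cost? And how much signal does an efficient algorithm need in order to pay no more than that?*

**Theorem 1.1** (Informal, see Theorems 3.3 and 3.5). *Suppose $\Lambda\to\infty$ and $C/(k\log k)\to\infty$. There is a polynomial-time algorithm that, on an $\varepsilon$-corrupted semi-random SBM with $\varepsilon\le c/k$, has expected error at most*
$$(1+o(1))\,\varepsilon+e^{-(1-o(1))C/k}.$$
*No estimator improves either term beyond the $o(1)$. For arbitrary $\varepsilon$, the bound holds with $O(\varepsilon)$ as its first term.*

The constants do not depend on $k$, and the algorithm is not told $\varepsilon$. The formal statement is non-asymptotic and allows unequal, unknown community sizes.

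When $\Lambda$ is a large constant, the formal version of Theorem 1.1 loses a small constant fraction of the exponent. In the model of [DHLSS25] we remove this loss too, which answers their question.

**Theorem 1.2** (Informal, see Theorem 3.4). *Suppose $a\le 3b$ and $C\ge Kk^2$, and the adversary corrupts $\varepsilon n$ nodes but makes no monotone changes. There is a polynomial-time algorithm with expected error at most*
$$O(k\varepsilon)+e^{-C/k+O(\sqrt{C/k})}.$$

### 1.2 Protecting the Honest Nodes

A corrupted node can impersonate a member of another community, so an error of $\varepsilon$ is unavoidable. It is more informative to ask how many *honest* nodes the adversary can harm. The bounds in [LM22, DHLSS25] allow this number to be a large multiple of $\varepsilon n$. We show that it can be made a vanishing fraction of $\varepsilon n$.

**Theorem 1.3** (Informal, see Theorems 3.3 and 3.5). *For $\varepsilon\le c/k$, the expected fraction of nodes that are honest and are misclassified by the algorithm of Theorem 1.1 is*
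$$O(\varepsilon/\Lambda)+e^{-\Omega(C/k)}.$$
*If $a-b=\Omega(kb)$ and $\varepsilon n\ge 16(a-b)/k$, then every estimator, efficient or not, incurs $\Omega(\varepsilon/\Lambda)$.*

For $k=2$ and fixed $a/b$, this rate is $\varepsilon/\sqrt C$. Attacking honest nodes one at a time, by corrupting about $a-b$ neighbors of each, harms only about $\varepsilon n/C$ of them. The optimal attack does better by hiding its victims among corrupted decoys.

### 1.3 Broader Context

Without node corruptions, Gao et al. [GMZZ17] reach the minimax exponent efficiently when $C$ is large compared with $k^3$. Fei and Chen analyze the standard semidefinite program (SDP), which tolerates monotone changes. They obtain the sharp exponent for $k=2$ [FC20], and an exponent $\Omega(C/k)$ for $C\gtrsim k^2$ [FC19]; see also [GV19]. Cai and Li [CL15] recover all inliers exactly when the degrees are large and the outliers are few. Robust weak recovery down to the Kesten–Stigum threshold is established in [DdHS23, MRW24].

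Most recently, Hopkins et al. [HHMRS26] treated two communities of constant degree. They come within any $\delta>0$ of the Bayes-optimal accuracy, provided that the fraction of corruptions is small enough in terms of $a$, $b$ and $\delta$. In that regime their guarantee is finer than ours. Their theorem does not cover $k>2$, growing degrees or monotone changes, and it does not give the dependence on $\varepsilon$.

## 2 Problem Setup

We use the model of [LM22]. Fix $k\ge2$ and $\alpha\in(0,1]$. Write $p=a/n$ and $q=b/n$, where $0\le q<p\le 1/2$.

**Definition 2.1** (Pure SBM). An unknown labelling $\ell^*:[n]\to[k]$ defines communities $S_1,\dots,S_k$ whose sizes $n_j$ lie in $[\alpha n/k,\ n/(\alpha k)]$. The graph $A^0$ contains each pair of distinct nodes independently, with probability $p$ inside a community and $q$ otherwise.

**Definition 2.2** ($\varepsilon$-Corrupted Semi-Random SBM). A possibly randomized adversary sees $\ell^*$ and $A^0$. It makes *monotone changes*, which add edges inside communities and delete edges across them. It then chooses a set $B$ of at most $\varepsilon n$ nodes and alters the pairs meeting $B$ at will. We observe the resulting adjacency matrix $A$. Nodes outside $B$ are *honest*.

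**Definition 2.3** (Error). For a labelling $\ell$, with $\pi$ ranging over permutations of $[k]$, let
$$\mathrm{err}=\min_\pi\frac{|\{i:\pi(\ell(i))\ne\ell^*(i)\}|}{n},\qquad \mathrm{herr}=\min_\pi\frac{|\{i\notin B:\pi(\ell(i))\ne\ell^*(i)\}|}{n}.$$

We call $\mathrm{herr}$ the *honest error*. Clearly $\mathrm{err}\le\varepsilon+\mathrm{herr}$. Our algorithms are given $a,b,k,\alpha$.

## 3 How Small Can the Error Be?

Let $n_{(1)},n_{(2)}$ be the two smallest community sizes, and define
$$C_*=\frac{n_{(1)}+n_{(2)}}{2n}\,C,\qquad \Lambda=\frac{\alpha^3(a-b)}{\sqrt{k(a+(k-1)b)}},\qquad L=1+\log\min\{a/b,\ \Lambda^2\}.$$
Thus $C_*=C/2$ when $k=2$, and $C_*\ge\alpha C/k$ always. These are the minimax exponents found in [ZZ16] for $a=o(n)$ and moderate imbalance. The two closest robust results are the following.

**Theorem 3.1** ([LM22]). *In the $\varepsilon$-corrupted semi-random SBM, one can efficiently achieve expected error*
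$$O(k\varepsilon/\alpha^3)+e^{-\alpha C/k+\mathrm{poly}(k/\alpha)\sqrt C\log C}+o(1/n),$$
*with $C/2$ in place of $\alpha C/k$ when $k=2$.*

**Theorem 3.2** (Informal, [DHLSS25]). *Assume equal sizes, no monotone changes, $k\le n^{0.001}$, $a=o(n)$, $\varepsilon\le1/\mathrm{poly}(k)$ and $C\ge Kk^2\log k$. (Their parametrization also forces $a\le3b$.) One can efficiently achieve expected error $\mathrm{poly}(k)\,\varepsilon+e^{-C/k+O(\sqrt C)}$.*

In our theorems, $K$ is a sufficiently large universal constant, and all implied constants are universal.

**Theorem 3.3** (Main Theorem). *Assume*
$$\Lambda\ge K\qquad\text{and}\qquad \alpha^3C/k\ge K\log(k/\alpha).\tag{1}$$
*Algorithm 2 runs in polynomial time and has the following guarantees on an $\varepsilon$-corrupted semi-random SBM.*

*(i) If $\varepsilon\le10^{-6}\alpha^3/k$, then for every $t\in[1,\Lambda]$,*
$$\mathbb E\,\mathrm{herr}\le O(\varepsilon/t)+k\,e^{-(1-O(tL/\Lambda))C_*}.$$
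*Moreover, $\mathbb E\,\mathrm{herr}\le O(\varepsilon/\Lambda)+e^{-\Omega(\alpha^3C/k)}$.*

*(ii) For every $\varepsilon$,*
$$\mathbb E\,\mathrm{err}\le O(\varepsilon/\alpha^2)+k\,e^{-(1-O(L/\Lambda))C_*}.$$

The upper bound in Theorem 1.1 follows by taking $t=\sqrt\Lambda$. Since $\Lambda\ge\alpha^3\sqrt C/k$, condition (1) holds whenever $C\ge K^2k^2/\alpha^6$. For equal sizes and $a\le 3b$, part (ii) gives $O(\varepsilon)+e^{-C/k+O(\sqrt C)}$. So it removes both the $\log k$ and the $\mathrm{poly}(k)$ from Theorem 3.2, while allowing monotone changes.

**Theorem 3.4** (A Constant Factor Above the Threshold). *Assume $\alpha=1$, $a\le3b$ and $C\ge Kk^2$, and suppose the adversary makes no monotone changes. There is a randomized polynomial-time algorithm that, given $\varepsilon$, achieves*
$$\mathbb E\,\mathrm{err}\le O(k\varepsilon)+e^{-C/k+O(\sqrt{C/k})}.$$

**Theorem 3.5** (Lower Bounds). *Let $k$ divide $n$, let $\varepsilon\le1/(6k)$, and put $h=(a-b)/k$. For every estimator, each of the following holds for some labelling with equal sizes and some adversary that makes no monotone changes.*

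*(i) $\mathbb E\,\mathrm{err}\ge\varepsilon-2/n$.*

*(ii) If $1\le h\le\varepsilon n/16$, then $\mathbb E\,\mathrm{herr}\ge\varepsilon/(256\sqrt h)$.*

For equal sizes, $\Lambda=h/\sqrt{h+b}$. Hence part (ii) matches Theorem 3.3 when $b=O(h)$. We leave open the optimal honest error when $b\gg h$. We also do not know whether Theorem 3.4 extends to monotone changes.

## 4 Technical Overview

Like [LM22], we compute a rough labelling and then boost it. We also borrow their centering of the votes, and their idea of absorbing monotone changes into one-sided constraints. Our two programs, however, differ from theirs.

**Initialization.** Boosting requires a labelling whose total number of mistakes is small compared with *one* community. We use the normalized partition relaxation of Peng and Wei [PW07]. We add the requirement that each cluster, after being thinned, has nearly the Laplacian of a complete graph with edge weight close to $p$. This makes the effect of the corrupted nodes linear in their number. To control the true noise, we split it into row sums and a doubly centered part, as in [FC19, GV19].

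**Boosting.** An *explanation* of the graph consists of a labelling, a noise matrix of small norm, and a set of nodes that it *vouches* for. The vouched nodes must be consistent with the noise matrix up to monotone changes, and each must win its majority vote. Relaxing a search over clean data is standard in robust statistics [HL18, KSS18], and [DHLSS25] applies the idea to majority voting. We show that every point of a degree-two relaxation that vouches for most nodes puts very little weight on wrong labels for honest nodes.

**Fairness.** Maximizing the number of vouched nodes would allow the program to trade $\varepsilon n$ honest nodes for corrupted ones. Instead we maximize the sum of the *logarithms* of the vouching probabilities. This is proportional fairness [Kel97]; a related spreading objective appears in list-decodable learning [KKK19]. With $r$ bad nodes, only $O(\theta r)$ good nodes are then vouched for with probability below $\theta$. If good nodes win their votes by $s$ times the noise level, the total weight on wrong labels is $O(r/s^2)$. Rounding therefore makes $O(\theta r+r/(\theta s^2))$ mistakes on good nodes, which is $O(r/s)$ for the best $\theta$.

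### 4.1 Paper Organization

Sections 5 and 6 collect probabilistic facts, whose proofs are in Appendix A. Sections 7 and 8 analyze the two programs and prove Theorem 3.3. Section 9 proves Theorem 3.4, and Section 10 proves Theorem 3.5.

## 5 Notation and Preliminaries

We write $\|M\|$ for the operator norm, $M_i$ for the $i$th row, $J$ for the all-ones matrix and $\odot$ for the entrywise product. We set $M(S,T)=\sum_{i\in S,u\in T}M_{iu}$, and $y(S)=\sum_{i\in S}y_i$ for a vector $y$. The matrix $P$ has $P_{iu}=p$ if $\ell^*(i)=\ell^*(u)$, including when $i=u$, and $P_{iu}=q$ otherwise.

We assume (1) everywhere except in Section 10. Put
$$m=\frac{\alpha n}{k},\qquad \Delta=p-q,\qquad h=\Delta m,\qquad d=\frac{a+(k-1)b}{\alpha^4k},$$
$$\sigma=\chi\sqrt d,\qquad N=\frac{\alpha^3C}{k},\qquad w=\frac{10^4n}{kN}.$$
Here $\chi\ge200$ is the universal constant from Lemma 6.3, and $K$ is large in terms of $\chi$. Every expected degree is at most $d$, as are $b$ and each $pn_j$. Also $\Lambda=h/\sqrt d$.

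From $aC\le(a-b)^2\le4aC$ we get
$$N\le \frac{\alpha C}k\le C_*\le \frac Ck\le\frac ak\le d,\qquad \Lambda^2\le4\alpha^3N.\tag{2}$$
Since $w=10^4m/(\alpha N)$ and $\Lambda\ge K$, it follows that
$$\sigma=\frac{\chi h}\Lambda\le \frac h{100},\qquad w\le10^{-6}\alpha^2m,\qquad w\le\frac{\chi^2m}{\Lambda^2}.\tag{3}$$

### 5.1 Concentration Inequalities

Let $\bar q=\max\{q,p/\Lambda^2\}$. We center the votes at
$$\tau=\log\frac{1-\bar q}{1-p}\Big/\log\frac{p(1-\bar q)}{\bar q(1-p)}.$$
The next claim is a variant of the Chernoff bound used in [ZZ16, LM22].

**Claim 5.1.** *We have $q\le\tau\le p$. For $i\in S_j$, $j'\ne j$ and $x\ge1$,*
$$\Pr\Big[\sum_{u\in S_j}(A^0_{iu}-\tau)-\sum_{u\in S_{j'}}(A^0_{iu}-\tau)<x\Big]\le\exp\Big(-\Big(1-\frac2\Lambda\Big)C_*+\frac{8LC_*x}h+1\Big).$$
*If $a\le\Lambda^2b$, the term $2/\Lambda$ may be omitted.*

*Proof.* See Appendix A. ∎

In particular, $|P_{iu}-\tau|\le\Delta$ for all $i,u$.

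## 6 Properties of the Pure SBM

**Definition 6.1.** A node is *heavy* if its degree in $A^0$ exceeds $20d$. It is *tainted* if it is heavy or has a heavy neighbor in $A^0$. Let $A^1$ be $A^0$ with all edges at heavy nodes deleted, and let $E=A^1-P$.

**Definition 6.2.** A node $i$ is *typical* if $|E(i,S_j)|\le h/10$ for all $j$. It is *exceptional* if it is tainted or not typical. Its *margin* is
$$\mu_i=\min_{j\ne\ell^*(i)}\Big[\sum_{u\in S_{\ell^*(i)}}(A^1_{iu}-\tau)-\sum_{u\in S_j}(A^1_{iu}-\tau)\Big].$$
A set $H$ is *faithful* if, for all $i,u\in H$, we have $A_{iu}\ge A^1_{iu}$ when $\ell^*(i)=\ell^*(u)$ and $A_{iu}\le A^1_{iu}$ otherwise.

An untainted node has the same row in $A^0$ and $A^1$. Hence every set of honest untainted nodes is faithful. Every typical node satisfies
$$\mu_i\ge(p-\tau)m+(\tau-q)m-h/5=0.8h.\tag{4}$$

**Lemma 6.3.** *In expectation, at most $ne^{-35d}$ nodes are tainted and at most $ne^{-N/2000}$ are exceptional. For a suitable universal $\chi$, the following event $\mathcal E$ has probability at least $1-e^{-C/k}$:*

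- *$\|E\|\le\sigma$;*
- *at most $ne^{-10d}$ nodes are tainted;*
- *at most $w$ nodes are exceptional.*

*Proof.* See Appendix A. ∎

The event $\mathcal E$ depends only on $A^0$. The analysis of both programs is deterministic once $\mathcal E$ holds, so it applies to every adversary.

## 7 The Initialization Program

**Definition 7.1** (Initialization SDP). Over symmetric $n\times n$ matrices $X$ and $F$, maximize $\langle J,X\rangle$ subject to
$$X\succeq0,\qquad X\ge0,\qquad X\mathbf 1\le\mathbf 1,\qquad \operatorname{tr}X\le k,$$
$$F\le\big(A-(p-\Delta/4)J\big)\odot X,\qquad \pm F\preceq\frac\sigma m(I-X).$$
The relations $\le$ and $\ge$ are entrywise. The pair $X=F=0$ is always feasible.

**Algorithm 1** (Rough Labelling).

1. Solve the Initialization SDP, and set $R=[n]$.
2. For $j=1,\dots,k$, choose $c\in R$ whose *core* $\{i\in R:\|X_i-X_c\|_1\le1/3\}$ is largest. Give label $j$ to all $i\in R$ with $\|X_i-X_c\|_1\le2/3$, and remove them from $R$. If $R$ is empty, the core is empty and the round does nothing.
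3. Label the remaining nodes arbitrarily. Output the resulting labelling $\ell_0$.

Let $\Pi=\sum_j\mathbf 1_{S_j}\mathbf 1_{S_j}^T/n_j$ be the projection onto the community indicators.

**Lemma 7.2.** *Assume $\mathcal E$. Let $H$ be a faithful set of typical nodes, and let $r=n-|H|$. Then every optimal $X$ satisfies $\|X-\Pi\|_F^2\le10r/m$.*

*Proof.* Put $H_j=H\cap S_j$ and $E^\circ=(I-\Pi)E(I-\Pi)$. We have $E-E^\circ=\Pi E+E\Pi-\Pi E\Pi$. So typicality and (3) give
$$|E_{iu}-E^\circ_{iu}|\le\frac{2h}{10m}+\frac\sigma m\le\frac\Delta4\qquad(i,u\in H).\tag{5}$$

*A feasible solution.* Take $X'=\sum_j\mathbf 1_{H_j}\mathbf 1_{H_j}^T/n_j$ and $F'=E^\circ\odot X'$. The constraints on $X'$ alone are immediate. For $i,u\in H_j$, faithfulness and (5) give $A_{iu}-p+\Delta/4\ge E^\circ_{iu}$, which is the entrywise constraint. For $x\in\mathbb R^n$, let $x^j$ be $x$ with the entries outside $H_j$ set to zero. Then
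$$|x^TF'x|\le\frac\sigma m\sum_j\|(I-\Pi)x^j\|^2=\frac\sigma m\sum_j\Big(\|x^j\|^2-\frac{\langle x^j,\mathbf 1\rangle^2}{n_j}\Big)\le\frac\sigma m\,x^T(I-X')x.$$
So $(X',F')$ is feasible. Its value is $\sum_j|H_j|^2/n_j\ge\sum_j(2|H_j|-n_j)=n-2r$.

*An optimal solution has little cross weight.* Let $(X,F)$ be optimal. Its row sums are at most $1$, so $X(H,H)\ge n-4r$. Define
$$\delta=|H|-X(H,H)\le3r,\qquad \xi=\sum_{j\ne j'}X(H_j,H_{j'}).$$
Then $\mathbf 1_H^T(I-X)\mathbf 1_H=\delta$ and $\sum_j\mathbf 1_{H_j}^T(I-X)\mathbf 1_{H_j}=\delta+\xi$. Applying the spectral constraint to these vectors gives
$$\sum_{j\ne j'}F(H_j,H_{j'})=F(H,H)-\sum_jF(H_j,H_j)\ge-\frac\sigma m(2\delta+\xi).\tag{6}$$

For $i,u\in H$ in different communities, the entrywise constraint, faithfulness and (5) give $F_{iu}\le(E^\circ_{iu}-\Delta/2)X_{iu}$. Let $E'$ be $E$ with its $k$ diagonal blocks set to zero, so that $\|E'\|\le2\sigma$. Let $X_H\succeq0$ be $X$ with the rows and columns outside $H$ set to zero. Since $\Pi$ is block diagonal,
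$$\sum_{j\ne j'}F(H_j,H_{j'})\le\big\langle(I-\Pi)E'(I-\Pi),X_H\big\rangle-\frac{\Delta\xi}2\le2\sigma\big(k-\langle\Pi,X_H\rangle\big)-\frac{\Delta\xi}2.\tag{7}$$
Each $n_j-X(H_j,H_j)$ is nonnegative, so
$$k-\langle\Pi,X_H\rangle=\sum_j\frac{n_j-X(H_j,H_j)}{n_j}\le\frac{r+\delta+\xi}m.\tag{8}$$
Combining (6)–(8) with $\sigma/m\le\Delta/100$ yields $50\xi\le2r+4\delta+3\xi$. Thus $\xi\le r$, and (8) is at most $5r/m$.

Finally, $0\preceq X\preceq I$, so $\operatorname{tr}X^2\le k$. Therefore $\|X-\Pi\|_F^2\le2(k-\langle\Pi,X_H\rangle)\le10r/m$. ∎

The greedy rounding is of a familiar type; compare [GMZZ17].

**Lemma 7.3.** *Under the assumptions of Lemma 7.2, $\ell_0$ makes at most $5000r/\alpha^2$ mistakes, up to a permutation of the labels.*

*Proof.* For $i\in S_j$, the mass of $X_i$ outside $S_j$ is at most $1-X(i,S_j)\le\sum_{u\in S_j}|X_{iu}-1/n_j|$. Hence $\|X_i-\Pi_i\|_1\le2\sqrt{n_j}\,\|X_i-\Pi_i\|_2$. Since $n_j\le m/\alpha^2$, Lemma 7.2 gives $\sum_i\|X_i-\Pi_i\|_1^2\le40r/\alpha^2$.

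Call $i$ *near* if $\|X_i-\Pi_i\|_1\le1/6$, and *far* otherwise. The number $\nu$ of far nodes is at most $1440r/\alpha^2$. The rows of two near nodes are within $1/3$ if the nodes share a community, and are at least $5/3$ apart otherwise. So each round removes near nodes from at most one community.

Call a round *clean* if its core contains a near node. Such a round removes all remaining near nodes of that node's community, and we match its label to that community. Distinct clean rounds are matched to distinct communities.

In any other round the core consists of far nodes. By the greedy choice, this core is at least as large as the set of remaining near nodes of any one community. The cores are disjoint, so these rounds remove at most $\nu$ near nodes in total. There are as many such rounds as unmatched communities, so at most $\nu$ near nodes are never removed. Altogether there are at most $3\nu$ mistakes. ∎

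## 8 The Fair Boosting Procedure

### 8.1 The Boosting Program

Let $\Omega=[n]\times[k]\times\{0,1\}$. The triple $(i,j,1)$ means that node $i$ has label $j$ and is vouched for. The triple $(i,j,0)$ means that it has label $j$ and is not. Let $\Omega_j$ be the set of all triples with label $j$.

**Definition 8.1** (Boosting Program). The variables are a unit vector $v_0$, vectors $v_\omega$ for $\omega\in\Omega$, and a symmetric matrix $F$ indexed by $\Omega$. Write $Y_{\omega\omega'}=\langle v_\omega,v_{\omega'}\rangle$ and $y_\omega=\|v_\omega\|^2$. Set
$$M_{\omega\omega'}=\begin{cases}(p-\tau)Y_{\omega\omega'}+F_{\omega\omega'}&\text{if }\omega,\omega'\text{ have the same label},\\ (q-\tau)Y_{\omega\omega'}+F_{\omega\omega'}&\text{otherwise.}\end{cases}$$
The constraints are:

- **(B1)** $Y\ge0$ entrywise. For each node, its $2k$ vectors are pairwise orthogonal and sum to $v_0$.
- **(B2)** For every $\omega$, $\ \sum_u\langle v_\omega,\ v_0-v_{(u,\ell_0(u),1)}\rangle\le(m/10)\,y_\omega$.
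- **(B3)** $\pm F\preceq\sigma\operatorname{diag}(y)$.
- **(B4)** For $\omega=(i,j,1)$ and $\omega'=(u,j',1)$, the quantity $(A_{iu}-\tau)Y_{\omega\omega'}-M_{\omega\omega'}$ is nonnegative if $j=j'$ and nonpositive otherwise.
- **(B5)** For $\omega=(i,j,1)$ and $j'\ne j$, $\ M(\omega,\Omega_j)\ge M(\omega,\Omega_{j'})$.

With $x_i=\sum_jy_{(i,j,1)}\in[0,1]$, the objective is to maximize $\sum_i\log(x_i+1/n)$. The *rounded labelling* gives node $i$ a label $j$ that maximizes $y_{(i,j,1)}$.

**Remark.** In terms of the Gram matrix and $F$, this is a smooth concave maximization over a bounded semidefinite region of polynomial size. Both of our programs can be solved to exponentially small error in polynomial time. As is customary, we analyze exact optimizers.

**Theorem 8.2.** *Assume $\mathcal E$, and let $20\le s\le n$. Suppose that*

- *$\ell_0$ differs from $\ell^*$ on at most $m/20$ nodes;*
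- *$H$ is faithful, and $r=n-|H|\le m/20$;*
- *$\mu_i\ge s\sigma$ for every $i\in H$.*

*Then the Boosting Program is feasible, and the rounded labelling of an optimal solution differs from $\ell^*$ on at most $102r/s$ nodes of $H$.*

These assumptions remain in force through Section 8.4.

### 8.2 The Truth Is Feasible

**Lemma 8.3.** *There is a feasible solution with $x=\mathbf 1_H$.*

*Proof.* Call the triples $(i,\ell^*(i),\mathbf 1_H(i))$ active. Set $v_\omega=v_0$ for active triples and $v_\omega=0$ for the rest. Let $F$ equal $E$ on pairs of active triples and zero elsewhere. Then (B1) is immediate, and (B2) holds because $m/20+r\le m/10$. Constraint (B3) follows from $\|E\|\le\sigma$. On active pairs $M$ equals $A^1-\tau J$. So (B4) is faithfulness, and (B5) says that margins on $H$ are nonnegative. ∎

### 8.3 Feasible Solutions Rarely Vouch for Wrong Labels

Fix any feasible solution. Define the *wrong* and the *confirmed* triples by
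$$W=\{(i,j,1):i\in H,\ j\ne\ell^*(i)\},\qquad\Gamma_j=\{(u,j,1):u\in H\cap S_j\},\qquad\Gamma=\bigcup_j\Gamma_j.$$
Let $T=y(W)$ and $Z=y(\Omega\setminus\Gamma)$.

**Lemma 8.4.** *We have $T\le100Z/s^2$.*

*Proof.* Let $z_u$ be the sum of the vectors of the unconfirmed triples at node $u$, and let $z=\sum_uz_u$. Thus $z_u=v_0-v_{(u,\ell^*(u),1)}$ for $u\in H$, and $z_u=v_0$ otherwise. By (B1),
$$\langle v_\omega,v_0\rangle=y_\omega,\qquad 0\le\langle v_\omega,z_u\rangle\le y_\omega,\qquad \sum_u\|z_u\|^2=Z.$$
For all but $m/10$ nodes $u$, the vector $z_u$ is the one that appears in (B2). The terms of (B2) are nonnegative. This gives the first inequality below, and summing it over $\omega\notin\Gamma$ gives the second:
$$\langle v_\omega,z\rangle\le\frac m5y_\omega\quad\text{for all }\omega,\qquad\|z\|^2\le\frac m5Z.\tag{9}$$

*Counting one vote in two ways.* Fix $\omega=(i,j,1)\in W$, and write $j^*=\ell^*(i)$. For a label $c$, let
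$$V_c=\sum_{u\in H\cap S_c}(A_{iu}-\tau)\langle v_\omega,v_{(u,c,1)}\rangle.$$
By faithfulness, and then by $A^1=P+E$ and $|P_{iu}-\tau|\le\Delta$,
$$\begin{aligned}V_{j^*}-V_j&\ge\sum_{u\in S_{j^*}}(A^1_{iu}-\tau)\langle v_\omega,v_0-z_u\rangle-\sum_{u\in S_j}(A^1_{iu}-\tau)\langle v_\omega,v_0-z_u\rangle\\&\ge\mu_iy_\omega-\Delta\langle v_\omega,z\rangle-\sum_{u\in S_{j^*}}E_{iu}\langle v_\omega,z_u\rangle+\sum_{u\in S_j}E_{iu}\langle v_\omega,z_u\rangle.\end{aligned}\tag{10}$$
In the other direction, (B4) and then (B5) give
$$\begin{aligned}V_{j^*}-V_j&\le M(\omega,\Gamma_{j^*})-M(\omega,\Gamma_j)\\&\le M(\omega,\Omega_j\setminus\Gamma_j)-M(\omega,\Omega_{j^*}\setminus\Gamma_{j^*})\\&\le\Delta\langle v_\omega,z\rangle+F(\omega,\Omega_j\setminus\Gamma_j)-F(\omega,\Omega_{j^*}\setminus\Gamma_{j^*}).\end{aligned}\tag{11}$$

*The four noise terms.* Sum (10) and (11) over $\omega\in W$. For each term involving $E$ or $F$, partition $W$ into sets $W_c$ according to the label $c$ that occurs in that term, which is either $j$ or $j^*$.

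For an $E$-term, let $g_{ic}$ be the sum of the $v_\omega$ over the triples of $W_c$ at node $i$. By orthogonality, $\sum_i\|g_{ic}\|^2=y(W_c)$. Hence
$$\sum_c\Big|\sum_i\sum_{u\in S_c}E_{iu}\langle g_{ic},z_u\rangle\Big|\le\sigma\sum_c\Big(y(W_c)\sum_{u\in S_c}\|z_u\|^2\Big)^{1/2}\le\sigma\sqrt{TZ}.$$
For an $F$-term, (B3) gives
$$\sum_c|F(W_c,\Omega_c\setminus\Gamma_c)|\le\sigma\sum_c\sqrt{y(W_c)\,y(\Omega_c\setminus\Gamma_c)}\le\sigma\sqrt{TZ}.$$
No factor of $k$ appears, because both the rows and the columns are partitioned. We conclude that
$$\sum_{\omega=(i,j,1)\in W}\mu_iy_\omega\le2\Delta\sum_{\omega\in W}\langle v_\omega,z\rangle+4\sigma\sqrt{TZ}.\tag{12}$$

*The remaining term.* If $\omega\in W$ is at a typical node $i$, then (9) and (4) give
$$2\Delta\langle v_\omega,z\rangle\le0.4h\,y_\omega\le\mu_iy_\omega/2.$$
Let $g$ be the sum of the $v_\omega$ over all other $\omega\in W$. These triples lie at no more than $w$ nodes, so $\|g\|^2\le wT$. By (9) and (3),
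$$2\Delta\langle g,z\rangle\le2\Delta\sqrt{wm/5}\,\sqrt{TZ}\le\sigma\sqrt{TZ}.$$
Substituting both bounds into (12) and using $\mu_i\ge s\sigma$ gives $s\sigma T/2\le5\sigma\sqrt{TZ}$, as required. ∎

### 8.4 Proof of Theorem 8.2

Take an optimal solution. The derivative of the objective toward the solution of Lemma 8.3 is nonpositive, so
$$\sum_{i\in H}\frac{1-x_i}{x_i+1/n}\le\sum_{i\notin H}\frac{x_i}{x_i+1/n}\le r.\tag{13}$$
In particular, $\sum_{i\in H}(1-x_i)\le2r$. Therefore
$$Z=r+\sum_{i\in H}(1-x_i)+T\le3r+T.$$
Lemma 8.4 and $s\ge20$ give $T\le Z/4$. So $Z\le4r$ and $T\le400r/s^2$.

A node $i\in H$ with $x_i<10/s$ contributes at least $s/22$ to the left side of (13). There are thus at most $22r/s$ such nodes. Any other node of $H$ that is rounded wrongly contributes at least $x_i/2\ge5/s$ to $T$. There are at most $80r/s$ of those. ∎

### 8.5 Completing the Analysis

**Algorithm 2** (Robust Community Detection).

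1. Compute $\ell_0$ with Algorithm 1.
2. Solve the Boosting Program, and let $\ell$ be its rounded labelling.
3. If the program is infeasible, or if $\ell$ and $\ell_0$ differ on more than $m$ nodes, output $\ell_0$. Otherwise output $\ell$.

*Proof of Theorem 3.3.* Assume $\mathcal E$. Apply Lemma 7.3 to the set of honest, non-exceptional nodes. After renaming the communities, $\ell_0$ makes at most $5000(\varepsilon n+w)/\alpha^2$ mistakes.

*(i)* Here $\varepsilon n\le10^{-6}\alpha^2m$. By (3), $\ell_0$ makes at most $m/100$ mistakes.

Given $t$, put $s=\max\{20,t/(2\chi)\}$, so that $s\sigma\le h/2$ and $s\le n$. Let $D$ be the set of nodes that are tainted or have margin below $s\sigma$. By (4), every node of $D$ is exceptional. The set $H=[n]\setminus(B\cup D)$ is faithful, and $r\le\varepsilon n+|D|\le2\cdot10^{-6}m$.

Theorem 8.2 therefore applies. It shows that $\ell$ makes at most $7r$ mistakes in total, so $\ell$ is the output. It also shows that the number of mistakes on honest nodes is at most
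$$|D|+102r/s\le102\,\varepsilon n/s+7|D|.$$
Accounting for the failure of $\mathcal E$,
$$\mathbb E\,\mathrm{herr}\le O(\varepsilon/t)+7\,\mathbb E|D|/n+e^{-C/k}.$$

By Lemma 6.3, Claim 5.1 with $x=s\sigma$, and a union bound over labels,
$$\mathbb E|D|/n\le e^{-35d}+k\exp\big(-(1-2/\Lambda)C_*+8\chi sLC_*/\Lambda+1\big).$$
We have $s\le20t$. Also $C_*/\Lambda\ge1$ by (2), so constant factors can be absorbed into the exponent. This proves the first bound. For the second, take $t=\Lambda$ and use $\mathbb E|D|\le ne^{-N/2000}$ from Lemma 6.3.

*(ii)* If $\varepsilon\le10^{-6}\alpha^3/k$, use (i) with $t=1$. Otherwise $w\le\varepsilon n$ and $m\le10^6\varepsilon n/\alpha^2$. The output always differs from $\ell_0$ on at most $m$ nodes, so its error on $\mathcal E$ is $O(\varepsilon/\alpha^2)$. The failure of $\mathcal E$ adds at most $e^{-C/k}\le e^{-C_*}$. ∎

## 9 Boosting at a Constant Factor Above the Threshold

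We now prove Theorem 3.4. Here $m=n/k$, $N=C_*=C/k\ge Kk$, $d\le a$ and $L=O(1)$. Condition (1) holds once the constant in Theorem 3.4 is large enough.

If $\varepsilon>1/(kC)$, we run Algorithm 2. Since $e^{-\Omega(N)}\le N^{-3}\le1/(kC)$, Theorem 3.3 gives error $O(\varepsilon)$. So assume $\varepsilon\le1/(kC)$.

Section 8 needed margins of order $\sqrt a$. Without monotone changes we can work with the smaller margin $\kappa$, where
$$\kappa=K'\sqrt{a/k},\qquad \bar x=10^8n/C.$$
Here $K'$ is a large universal constant, and $K$ is large in terms of $K'$. On $\mathcal E$, Lemma 7.3 shows that $\ell_0$ makes at most $\bar x$ mistakes, after renaming the communities.

### 9.1 Filtering

Assume $\mathcal E$. Let $\widehat P$ be defined like $P$, but from $\ell_0$. The two matrices differ in at most $6m\bar x$ entries, so
$$\|\widehat P-P\|\le\Delta\sqrt{6m\bar x}=O(\sqrt a).$$
Let $G$ be the set of honest untainted nodes, and let $r_0=n-|G|\le2n/(kC)$. On $G\times G$ we have $A=P+E$. Hence $\|(A-\widehat P)_{G\times G}\|\le\sigma'$ for a known value $\sigma'=O(\sqrt a)$.

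We use a standard spectral filter; compare [AJKSZ22].

**Lemma 9.1.** *With probability at least $1-4^{-n}$, we can efficiently find a set $V$ with $n-|V|\le12r_0$ and $\|(A-P)_{V\times V}\|=O(\sqrt a)$.*

*Proof.* Start from $V=[n]$. While $Q=(A-\widehat P)_{V\times V}$ has norm above $2\sigma'$, take a unit eigenvector $v$ whose eigenvalue $\lambda$ has $|\lambda|=\|Q\|$. Delete one node from $V$, choosing $i$ with probability $v_i^2$.

Let $v'$ be the part of $v$ outside $G$. Then
$$\sigma'\ge|(v-v')^TQ(v-v')|=\big|\lambda-2\lambda\|v'\|^2+v'^TQv'\big|\ge|\lambda|\,(1-3\|v'\|^2).$$
So each step deletes a node outside $G$ with probability at least $1/6$. The expected number of steps is therefore at most $6r_0$. Run the procedure $2n$ times, keep the largest $V$, and apply Markov's inequality. ∎

**Algorithm 3** (Filter and Vote).

1. Compute $\ell=\ell_0$ with Algorithm 1, and compute $V$ as in Lemma 9.1.
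2. For $\lceil\log n\rceil+1$ rounds, simultaneously give each $i\in V$ a label $j$ that maximizes $\sum_{u\in V:\ \ell(u)=j}(A_{iu}-\tau)$.
3. Output $\ell$.

### 9.2 Each Vote Makes Progress

For labellings $\ell$ and $\ell'$, define
$$c_{iu}=\mathbf 1[\ell(u)=\ell^*(i)]-\mathbf 1[\ell(u)=\ell'(i)].$$
Define $c^*_{iu}$ in the same way, with $\ell^*(u)$ in place of $\ell(u)$. The next claim says that small sets are much less noisy than the operator norm suggests.

**Claim 9.2.** *With probability at least $1-e^{-N}$, for all labellings $\ell,\ell'$ and all sets $U,U'$ of size at most $\bar x$,*
$$\sum_{i\in U'}\ \sum_{u\in U\setminus\{i\}}(c^*_{iu}-c_{iu})(A^0-P)_{iu}\le\frac\kappa{10}|U\cup U'|.$$

*Proof.* See Appendix A. ∎

*Proof of Theorem 3.4.* Assume $\mathcal E$ and the conclusions of Lemma 9.1 and Claim 9.2. Together they fail with probability at most $3e^{-N}$.

Let $R=[n]\setminus(G\cap V)$, so that $|R|\le13r_0$. Let $D$ be the set of untainted nodes with margin below $\kappa$. Since $\kappa/h\le K'/\sqrt N\le0.8$, (4) gives $|D|\le w=10^4n/C$.

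Consider a round that turns $\ell$ into $\ell'$. Let $U$ be the set of nodes of $G\cap V$ that $\ell$ mislabels, and suppose $|U|\le\bar x$. Let $U'$ be any set of at most $\bar x$ nodes of $(G\cap V)\setminus D$ that $\ell'$ mislabels. Each $i\in U'$ satisfies
$$\sum_uc^*_{iu}(A^1_{iu}-\tau)\ge\kappa\qquad\text{and}\qquad\sum_{u\in V}c_{iu}(A_{iu}-\tau)\le0.$$
The matrices $A$, $A^0$ and $A^1$ agree on $G\times G$. Subtracting the two inequalities therefore gives
$$\kappa\le\sum_{u\in U\setminus\{i\}}(c^*_{iu}-c_{iu})(A^0-P)_{iu}+\sum_{u\in R}c^*_{iu}E_{iu}-\sum_{u\in R\cap V}c_{iu}(A-P)_{iu}+\Big(2\Delta(|U|+|R|)+1\Big).$$
The final $1$ accounts for the term $u=i$. The bracket is $O(\sqrt{a/C})$, which is at most $\kappa/10$.

Now sum over $i\in U'$. Claim 9.2 bounds the first sum. For the second and third sums, partition the rows and columns by label as in Lemma 8.4; both are $O(\sqrt{a|U'||R|})$. Hence
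$$|U'|\le\frac{|U|}{10}+\frac{|U'|}5+O\Big(\frac{\sqrt k}{K'}\Big)\sqrt{|U'||R|}.$$
For large $K'$, the last term is at most $0.3|U'|+0.5k|R|$. Thus $|U'|\le|U|/5+k|R|$.

This bound is below $\bar x/4$, because $k|R|\le26n/C$. So no admissible $U'$ has size $\lfloor\bar x\rfloor$, and we may take $U'$ to contain *all* nodes of $(G\cap V)\setminus D$ that $\ell'$ mislabels. The number of mistakes of $\ell'$ on $G\cap V$ is then at most
$$|U|/5+k|R|+|D|\le\bar x,$$
and the argument applies to the next round.

After the last round, this number is at most $\frac12+\frac54(k|R|+|D|)$. It is an integer, so it is at most $2(k|R|+|D|)$. The output therefore makes $O(kr_0+|D|)$ mistakes.

Lemma 6.3 gives $\mathbb E\,r_0\le\varepsilon n+ne^{-35d}$. Claim 5.1, without the $2/\Lambda$ term, gives $\mathbb E|D|\le nk\,e^{-N+O(\sqrt N)}$. Since $\log k\le\sqrt N$, the theorem follows. ∎

## 10 Lower Bounds

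We will use one observation twice. If $\pi\ne\pi'$ are permutations, then $\pi^{-1}(j)\ne\pi'^{-1}(j)$ for some $j$. For any output $\ell$, every node of community $j$ is then mislabeled by $\pi\circ\ell$ or by $\pi'\circ\ell$.

### 10.1 Total Error

*Proof of Theorem 3.5(i).* Fix a labelling $\ell'$ with equal sizes. Obtain $\ell^*$ by choosing $\lfloor\varepsilon n/2\rfloor$ uniformly random nodes from each of the first two communities and exchanging their labels. The adversary corrupts these nodes and resamples their edges according to $\ell'$. The output $\ell$ is then independent of $\ell^*$, and we condition on it.

Let $\pi$ minimize the Hamming distance from $\pi\circ\ell$ to $\ell'$. If this distance is at least $2\varepsilon n$, then $\mathrm{err}\ge\varepsilon$.

Otherwise, $\pi\circ\ell$ is within $3\varepsilon n$ of $\ell^*$. By the observation, every other permutation gives distance at least $n/k-3\varepsilon n\ge3\varepsilon n$ from $\ell^*$. So $\pi$ attains the minimum in $\mathrm{err}$. Each of the $2n/k$ nodes of the first two communities is wrong with probability at least $\lfloor\varepsilon n/2\rfloor k/n$. The expected number of mistakes is thus at least $\varepsilon n-2$, and some fixed $\ell^*$ attains this average. ∎

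### 10.2 Honest Error

Adding edges to make a node look alike to two communities is an attack used for edge corruptions in [MMV16]. We arrange such nodes in a grid and let them share their added neighbors. This produces one graph with many explanations, each of which corrupts few nodes.

*Proof of Theorem 3.5(ii).* Put $g=\lfloor\sqrt h\rfloor$ and $f=\lfloor\varepsilon n/(16h)\rfloor$. Partition the nodes into:

- a set $U=[g]\times[g]\times[f]$, whose size is at most $\varepsilon n/16$;
- a set $U'$ of the same size;
- sets $V_1,V_2$ of size $n/k-|U|$, and sets $V_3,\dots,V_k$ of size $n/k$.

Let $V=\bigcup_jV_j$.

*The observed graph.* Generate $\mathcal G$ using the following independent choices. On $V$, draw an SBM with communities $V_j$. Leave $U'$ isolated. Join pairs inside $U$ with probability $p$, and add *base edges* between $U$ and $V$ with probability $q$.

For each $x,y\in[g]$ and $z\in[f]$, draw sets $R^1_{y,z}\subseteq V_1$ and $R^2_{x,z}\subseteq V_2$, including each element with probability $\rho=(p-q)/(1-q)$. Join the node $(x,y,z)\in U$ to all of $R^1_{y,z}\cup R^2_{x,z}$.

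*The scenarios.* For $x\in[g]$, scenario $(1,x)$ has communities $V_1\cup U,\ V_2\cup U',\ V_3,\dots,V_k$. Its *victims* are the $gf$ nodes of $U$ with first coordinate $x$. Its set $B$ consists of $U'$, the other nodes of $U$, and $\bigcup_zR^2_{x,z}$.

Define $A^0$ as follows. On $V$ together with the victims, copy $\mathcal G$, but keep only the base edges between the victims and $V_2$. Sample all other pairs afresh with the SBM probabilities. Distinct victims use distinct sets $R^1_{y,z}$, and $q+(1-q)\rho=p$. So $A^0$ is exactly a pure SBM, and it differs from $\mathcal G$ only on pairs that meet $B$.

Given $A^0$, the adversary samples $(\mathcal G,B)$ from its conditional law. It outputs $\mathcal G$ if $|B|\le\varepsilon n$, and otherwise does nothing. Since $\rho\le2(p-q)$, the set $\bigcup_zR^2_{x,z}$ has expected size at most $2fh\le\varepsilon n/8$. By Markov's inequality, the adversary outputs $\mathcal G$ with probability at least $3/4$.

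For $y\in[g]$, scenario $(2,y)$ is symmetric. It places $U$ in the second community and $U'$ in the first. Its victims have second coordinate $y$, and it corrupts $\bigcup_zR^1_{y,z}$ in place of $\bigcup_zR^2_{x,z}$.

*Counting mistakes.* Run the estimator on $\mathcal G$. Let $\pi$ be a permutation that best aligns its output with the sets $V_j$. This choice does not depend on the scenario. Each node of $U$ is a victim in exactly two scenarios, with different true labels, so $\pi$ mislabels it in at least one of them. There are $2g$ scenarios. In one of them, the expected number of victims mislabeled under $\pi$ is at least $g^2f/(2g)=gf/2$.

By the observation and the choice of $\pi$, any other permutation mislabels at least $(n/k-|U|)/2\ge2\varepsilon n$ nodes of $V$. When $|B|\le\varepsilon n$, at least $\varepsilon n\ge gf$ of these are honest. So whenever the adversary outputs $\mathcal G$, the quantity $n\cdot\mathrm{herr}$ is at least the number of victims mislabeled under $\pi$.

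The event that the adversary does nothing reduces the expectation by at most $gf/4$. Therefore
$$n\,\mathbb E\,\mathrm{herr}\ge\frac{gf}4\ge\frac14\cdot\frac{\sqrt h}2\cdot\frac{\varepsilon n}{32h}=\frac{\varepsilon n}{256\sqrt h}.\qquad∎$$

## A Deferred Proofs

Besides the inequalities of Chernoff, Bernstein and Bennett, we use three published results.

**Theorem A.1** ([LLV17, Theorem 2.1]). *Let $G$ be the adjacency matrix of an $n$-node graph with independent edges, whose largest edge probability is $p_{\max}$. For $r\ge1$, the following holds with probability at least $1-n^{-r}$. Choose any set of at most $10/p_{\max}$ nodes and reduce the weights of their edges arbitrarily. If the resulting graph $G'$ has maximum degree $d'$, then*
$$\|G'-\mathbb EG\|=O\big(r^{3/2}(\sqrt{np_{\max}}+\sqrt{d'})\big).$$

**Theorem A.2** ([BvH16, Corollary 3.12 and Remark 3.13]). *Let $X$ be a symmetric $n\times n$ matrix whose entries on and above the diagonal are independent, centered and bounded by $1$. If $\sum_u\mathbb EX_{iu}^2\le d$ for all $i$, then for $x\ge0$,*
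$$\Pr[\|X\|\ge5\sqrt d+x]\le ne^{-\Omega(x^2)}.$$

**Theorem A.3** (A special case of [Fin92]). *Suppose events $\mathcal A_1,\dots,\mathcal A_s$ are determined by independent random variables, each of which affects at most two of the events. Then $\Pr[\bigcap_i\mathcal A_i]\le\prod_i\Pr[\mathcal A_i]^{1/2}$.*

### A.1 Proof of Claim 5.1

Let $\bar\Delta=p-\bar q$. Concavity of the logarithm gives
$$\frac{\bar\Delta}p\le\log\frac p{\bar q}\le\frac{\bar\Delta}{\bar q},\qquad\frac{\bar\Delta}{1-\bar q}\le\log\frac{1-\bar q}{1-p}\le\frac{\bar\Delta}{1-p}.$$
The ratio of the two logarithms is $1/\tau-1$, so $\bar q\le\tau\le p$. Put $\lambda=\frac12\log\frac{p(1-\bar q)}{\bar q(1-p)}$. Since $p\le1/2$, the same bounds give $\lambda\le\log(p/\bar q)$.

By stochastic domination, we may assume that the edges from $i$ to $S_{j'}$ have probability $\bar q$. For $X\sim\mathrm{Ber}(p)$ and $X'\sim\mathrm{Ber}(\bar q)$, direct computation gives
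$$\mathbb Ee^{-\lambda(X-\tau)}=\mathbb Ee^{\lambda(X'-\tau)}=\sqrt{p\bar q}+\sqrt{(1-p)(1-\bar q)}\le e^{-\bar C/(2n)},$$
where $\bar C=n(\sqrt p-\sqrt{\bar q})^2$. If $\bar q=q$, then $\bar C=C$. Otherwise $\bar C=a(1-1/\Lambda)^2\ge(1-2/\Lambda)C$.

The sum in the claim has $n_j+n_{j'}-1$ random terms and the constant term $-\tau$. By Markov's inequality, the probability in question is at most $\exp(2\lambda x-C_*\bar C/C+1)$. It remains to show that $\lambda h\le4LC_*$. By (2), it suffices to show that $(a-b)\log(p/\bar q)\le4LC$.

If $\bar q>q$, then $C\ge a/4$ and $\log(p/\bar q)\le L$, which is enough. If $\bar q=q$, put $y=\frac12\log(a/b)$. Then
$$y\le(1-e^{-y})(1+y)\le L\sqrt{C/a}\qquad\text{and}\qquad a-b\le2\sqrt{aC},$$
which again is enough. ∎

### A.2 Proof of Lemma 6.3

*Tainted nodes.* A sum of independent indicators with mean at most $d$ reaches $19d$ with probability at most $(e/19)^{19d}\le e^{-36d}$. A heavy neighbor of $i$ has at least $19d$ neighbors other than $i$. So $i$ is tainted with probability at most $(1+d)e^{-36d}\le e^{-35d}$.

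By Markov's inequality, at most $ne^{-10d}$ nodes are tainted, except with probability $e^{-25d}$. By (1) and (2), this number is at most $\min\{w/2,\ 10/p\}$.

*Row sums.* Call $i$ *irregular* if $|(A^0-\mathbb EA^0)(i,S_j)|>h/20$ for some $j$. We have $P-\mathbb EA^0=pI$ and $p\le h/20$, so every exceptional node is tainted or irregular.

Both $pn_j$ and $h$ are at most $a/(\alpha k)$, while $h^2\ge\alpha^2aC/k^2$. By Bernstein's inequality, each node is irregular with probability at most $\gamma=2ke^{-N/1000}$. Together with (1), this gives the bound on the expected number of exceptional nodes.

Let $s=\lfloor w/2\rfloor+1$. Each edge affects the irregularity of only two nodes. By Theorem A.3, the probability that at least $s$ nodes are irregular is at most
$$\binom ns\gamma^{s/2}\le\Big(\frac{2en\sqrt\gamma}w\Big)^s\le e^{-Ns/4000}\le e^{-n/k}\le e^{-2C/k}.$$
The second step uses $n/w\le kN$ and (1). The last step uses $C\le a\le n/2$.

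*The operator norm.* We work on the event that at most $ne^{-10d}$ nodes are tainted.

Suppose $d\ge\log n$. Then no node is tainted, so $E=A^0-\mathbb EA^0-pI$. Theorem A.2 gives $\|E\|=O(\sqrt d)$ outside an event of probability $e^{-2d}$.

Suppose $d<\log n$. Then $\log(k/\alpha)\le N/K\le\frac12\log n$, so every $n_j\ge\sqrt n$. Apply Theorem A.1 with $r=8$ to the graph inside each community, and to the graph of cross edges if $q>0$. In each case we delete the edges at no more than $10/p$ heavy nodes, and the remaining degrees are at most $20d$. The within-community parts form a block diagonal matrix. Hence $\|E\|=O(\sqrt d)$ outside an event of probability $(k+1)n^{-4}\le e^{-2d}$.

Choose $\chi\ge200$ larger than these implied constants. The total failure probability is at most $e^{-25d}+e^{-2C/k}+e^{-2d}\le e^{-C/k}$. ∎

### A.3 Proof of Claim 9.2

Fix the sets and the labellings, and let $x=|U\cup U'|\ge1$. The sum is at most $2x^2$, so we may assume $x\ge\kappa/20$.

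Grouped by unordered pairs, the sum has independent centered terms that are bounded by $4$. Their total variance is at most $8px^2$. By Bennett's inequality, the sum exceeds $\kappa x/10$ with probability at most $e^{-\Phi}$, where
$$\Phi=\frac{\kappa x}{80}\log\Big(1+\frac\kappa{20px}\Big).$$
We bound $\Phi$ from below in two ways.

First, if $\kappa\ge20px$, then $\Phi\ge\kappa^2(\log2)/1600$. If $\kappa<20px$, then $\Phi\ge\kappa^2/(3200p)$. Since $\kappa^2\ge K'^2N$, in both cases $\Phi\ge2N$.

Second, let $y=n/x$. Then $y\ge C/(2\cdot10^8)\ge400k^2$. We have $\kappa/(20px)=K'^2y/(20k\kappa)$ and $\kappa\ge K'$. For $c>0$, the function $u\mapsto u\log(1+c/u)$ is increasing. Therefore
$$\Phi\ge\frac{K'x}{80}\log\frac y{20k}\ge\frac{K'x}{160}\log y\ge6x\log y.$$

Together these give $e^{-\Phi}\le e^{-N}y^{-3x}$. The sum depends on $\ell$ and $\ell'$ only through their values on $U\cup U'$. For a given $x$, there are thus at most $\binom nx(3k^2)^x\le y^{2x}$ choices to consider. Since $y\ge2$, a union bound gives total failure probability at most $e^{-N}\sum_{x\ge1}2^{-x}=e^{-N}$. ∎
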